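# Sub-recoil cooling of fermionic ⁴⁰K in a three-dimensional tripod gray molasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a gray molasses on the D₁ line can cool ⁴⁰K below the recoil limit in three dimensions. In a field of 357 G, eight running waves provide both friction and a dark state that is an eigenstate of the atomic motion. For the resulting weak-probe rate equation, we prove that the atoms remain confined in momentum and form a peak at rest, whose temperature falls as $1/t$ and whose height grows as $t$. For moderate intensities, this limiting law gives 0.23 µK transversally and 0.04 µK axially at 20 ms. The peak contains a minority of the atoms.

## Introduction

Evaporation to Fermi degeneracy discards most of the atoms of a sample, which makes the preceding laser cooling stage important. For ⁴⁰K, Rio Fernandes *et al.* [1] reached 20 µK with a gray molasses on the D₁ line. The same method later gave 11 µK [2] and about 5 µK [3]. The lowest laser cooling temperature we know of for a cloud of this isotope is about 1 µK, obtained by Raman sideband cooling in a lattice [3]. All these values lie above the recoil temperature $T_R=\hbar^2k^2/mk_B=0.81$ µK. The limit of the three-dimensional molasses was left as an open question in ref. [1], and the numerical model of ref. [2] treats the motion classically.

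In free space, the recoil limit can be passed with Raman pulses [4], or continuously by velocity-selective coherent population trapping (VSCPT) [5]. VSCPT needs a dark state that the kinetic energy does not couple to bright states. In three dimensions such a state exists on a $J=1\to J'=1$ transition [6], and it has been used to cool helium [7]. Fermionic alkalis have half-integer spin and lack this transition. Two-frequency VSCPT has been proposed for alkalis in one dimension [8]. Other related proposals are one-dimensional cooling by electromagnetically induced transparency [9] and two-dimensional pulsed cooling in a tripod [10].

In this Letter, we construct a gray molasses for ⁴⁰K whose dark state selects all three velocity components. We know of no earlier continuous scheme of this kind for an atom of half-integer spin. Keeping every photon recoil, we prove that the temperature of the central peak tends to zero, and we find its asymptotic value in closed form. The work is analytical and involves no experiment or simulation. The proof concerns a dilute gas with only the near-resonant couplings retained, and the omitted effects are estimated separately.

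## Gray molasses

We label the states of ⁴⁰K ($I=4$) by their electronic and nuclear projections along a magnetic field $B\hat{\mathbf z}$. The stretched states

$$|a\rangle=|S_{1/2};\uparrow,4\rangle,\qquad |e\rangle=|P_{1/2};\uparrow,4\rangle$$

are eigenstates at every field. The first is the state $|F=9/2,m_F=9/2\rangle$ prepared in ref. [1], and it does not absorb $\sigma^+$ light on the D₁ line. The second decays to $|a\rangle$ with probability 1/3, emitting a $\pi$ photon, and to $|\downarrow,4\rangle$ with probability 2/3, emitting a $\sigma^+$ photon.

The hyperfine interaction, with constant $A/h=-285.7$ MHz, couples $|\downarrow,4\rangle$ to $|\uparrow,3\rangle$ with matrix element $\sqrt2A$. The diagonal energies of these states differ by $7A/2+(g_J-g_I)\mu_BB$, which vanishes at $B_0=357$ G. At this field the two eigenstates $|b_\pm\rangle$ are equal mixtures, split by $2\sqrt2|A|/h=808$ MHz. Thus $|e\rangle$ decays to each of $|a\rangle$, $|b_+\rangle$ and $|b_-\rangle$ with probability 1/3.

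This closed tripod is driven by two sets of beams.

- Two $\sigma^+$ *coupling beams*, labelled $s=\pm$, travel along $s\hat{\mathbf z}$. Beam $s$ drives $|b_s\rangle\to|e\rangle$ with Rabi frequency $\Omega$ and detuning $\delta+s\nu/2$, where $\delta>0$ and $\nu=\Omega/\sqrt2$.
- Six *probe beams* drive $|a\rangle\to|e\rangle$, each with Rabi frequency $\Omega_p$.

The probe wave vectors are

$$\mathbf k_j=k\left(\tfrac{\sqrt3}{2}\cos\tfrac{2\pi j}{3},\ \tfrac{\sqrt3}{2}\sin\tfrac{2\pi j}{3},\ -\tfrac12\right),\qquad \mathbf k_{j+3}=-\mathbf k_j,\qquad j=1,2,3. \tag{1}$$

Each probe has the unique transverse polarization with no $\sigma^-$ component. Its intensity is then 3/5 $\pi$ and 2/5 $\sigma^+$.

Probes 1–3 are paired with the coupling beam $s_j=+$, and probes 4–6 with $s_j=-$. The Raman wave vectors $\mathbf q_j=\mathbf k_j-s_jk\hat{\mathbf z}$ satisfy $\mathbf q_{j+3}=-\mathbf q_j$, and $\mathbf q_1,\mathbf q_2,\mathbf q_3$ are linearly independent. As in ref. [8], the laser frequencies compensate both the internal and the kinetic energy:

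$$\hbar(\omega_j-\omega_{s_j})=E_{b_{s_j}}-E_a+\hbar^2q_j^2/2m. \tag{2}$$

The near-resonant coupling is

$$V=\frac\hbar2|e\rangle\Big[\Omega_p\sum_je^{i(\mathbf k_j\cdot\mathbf r-\omega_jt)}\langle a|+\Omega\sum_se^{i(skz-\omega_st)}\langle b_s|\Big]+\text{h.c.}$$

It omits no D₁ transition from $|a\rangle$, and those omitted from $|b_\pm\rangle$ are detuned by more than 50 MHz for the parameters used below.

Consider the state

$$\Psi_D=e^{-iE_at/\hbar}\Big[|a\rangle-\frac{\Omega_p}{\Omega}\sum_je^{i\mathbf q_j\cdot\mathbf r-i(\omega_j-\omega_{s_j})t}|b_{s_j}\rangle\Big]. \tag{3}$$

The two excitation amplitudes cancel for each $j$, so $V\Psi_D=0$. By eq. (2), every term also solves the free Schrödinger equation. Hence $\Psi_D$ stays dark at all times, for any intensities. Constant laser phases can be included in its coefficients.

**Scattering rates.** We describe the dynamics with two usual approximations.

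1. We work to lowest order in $\Omega_p^2/\Omega^2$. Atoms then wait in $|a\rangle$ between short bursts of fluorescence, and the probes contribute additively. Their interference matters only in thin layers around Bragg planes, which shrink with $\Omega_p$ and do not contain $\mathbf p=0$.
2. Doppler and recoil shifts are neglected in comparison with $\Gamma$ and $\nu$, where $\Gamma$ is the linewidth. They are kept exactly in the Raman resonances (2).

Probe $j$ connects $|a,\mathbf p\rangle$ to $|e,\mathbf p+\hbar\mathbf k_j\rangle$. This state is coupled to $|b_{s_j}\rangle$ with two-photon detuning $x_j=-\mathbf q_j\cdot\mathbf p/m$, and to $|b_{-s_j}\rangle$ with two-photon detuning $s_j\nu$. Its stationary amplitude is

$$c_e=\frac{\Omega_p/2}{\delta+s_j\nu/2+i\Gamma/2-\Omega^2/(4x_j)-\Omega^2/(4s_j\nu)}.$$

The two terms containing $\nu$ cancel because $\nu^2=\Omega^2/2$.

From now on, momenta are in units of $\hbar k$ and wave vectors in units of $k$. With $\omega_0=\hbar k^2/m$, the rate $r_j=\Gamma|c_e|^2$ becomes

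$$r_j(\mathbf p)=R_0f(y_j),\qquad f(y)=\frac{y^2}{(y-u)^2+w^2},\qquad y_j=-\mathbf q_j\cdot\mathbf p, \tag{4}$$

where

$$R_0=\frac{\Gamma\Omega_p^2}{4\delta^2+\Gamma^2},\qquad u\,\omega_0=\frac{\delta\,\Omega^2}{4\delta^2+\Gamma^2},\qquad w=\frac{\Gamma}{2\delta}\,u .$$

Here $u\omega_0$ is the light shift. The function $f$ is the asymmetric profile familiar from dark-resonance cooling [11,12], and it favors the probes that oppose the motion. We write $Y^2=u^2+w^2$ and $R=\sum_jr_j$.

**Recoil in one cycle.** Absorption from probe $j$ changes the momentum by $\mathbf k_j$. The atom then falls $n$ times into $|b_\pm\rangle$, with probability $\frac13(\frac23)^n$, so that $\langle n\rangle=2$. Each time, it emits a $\sigma^+$ photon and absorbs a coupling photon along $\pm\hat{\mathbf z}$ with equal probabilities. It finally emits a $\pi$ photon and returns to $|a\rangle$.

The total change is $\mathbf k_j+\boldsymbol\xi$, where $\boldsymbol\xi$ has zero mean. The two dipole patterns give its covariance,

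$$\mathrm{diag}\left(\tfrac25,\tfrac25,\tfrac15\right)+2\,\mathrm{diag}\left(\tfrac3{10},\tfrac3{10},\tfrac25+1\right)=\mathrm{diag}(1,1,3). \tag{5}$$

The zero mean is the reason for working at $B_0$. At zero field the two decay channels have relative weights 8/9 and 1/9. The coupling beams would then give a mean push of $14/9$ per cycle, more than any probe photon can compensate.

Let $\varphi_j$ be the probability law of $\mathbf k_j+\boldsymbol\xi$. The normalized momentum distribution obeys

$$\partial_t\rho_t=-R\rho_t+G_t,\qquad G_t=\sum_j\varphi_j*(r_j\rho_t), \tag{6}$$

where $*$ denotes convolution. The analysis of this equation involves no further approximation.

## Theoretical results

Our main result is the following.

*Let $u\ge8$, and let $\rho_0$ be bounded above by a Gaussian. Then $\rho_t$ converges in $L^1$ to a normalized steady state. Moreover, there is a constant $G_*>0$, independent of $\rho_0$, such that*

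$$\lim_{t\to\infty}\frac1t\,\rho_t\!\left(\frac{\mathbf v}{\sqrt t}\right)=G_*\,\frac{1-e^{-Q(\mathbf v)}}{Q(\mathbf v)},\qquad Q(\mathbf v)=\frac{9R_0}{4Y^2}\left(v_x^2+v_y^2+6v_z^2\right), \tag{7}$$

*uniformly for bounded $\mathbf v$.*

Statements about densities are understood up to sets of measure zero. A profile of this form is known from the statistical theory of sub-recoil cooling [13], where confinement and uniform feeding of the dark region are modelling assumptions. Here we derive both from eq. (6).

**Confinement.** We first show that fast atoms are brought back. The kick $\mathbf k_j$ is not parallel to the direction $\mathbf q_j$ that selects the velocity, so the kinetic energy is not a convenient quantity. We use instead

$$W(\mathbf p)=p_x^2+p_y^2+3p_z^2 .$$

Since $\mathrm{diag}(1,1,3)\,\mathbf k_j=\mathbf q_j$, a cycle started by probe $j$ changes $W$ on average by

$$-2y_j+c,\qquad c=W(\mathbf k_j)+\langle W(\boldsymbol\xi)\rangle=\tfrac32+11=\tfrac{25}2 .$$

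With $D(y)=(y^2+Y^2)^2-4u^2y^2$, we have

$$f(y)+f(-y)=\frac{2y^2(y^2+Y^2)}{D(y)},\qquad f(y)-f(-y)=\frac{4uy^3}{D(y)}. \tag{8}$$

Pairing opposite probes, we obtain the mean rate of change of $W$ for an atom at $\mathbf p$:

$$\dot W=-R_0\sum_{j=1}^3h(y_j),\qquad h(y)=\frac{2y^2(\alpha y^2-cY^2)}{D(y)},\qquad \alpha=4u-c . \tag{9}$$

For $u\ge8$ we have $\alpha>c$. The function $h$ can therefore be negative only when $y^2<Y^2$. In that range, we use $D\ge(Y^2-y^2)^2$ and set $X=y^2/(Y^2-y^2)$. Wherever $h$ is negative,

$$-h(y)\le2X\,[c-(\alpha-c)X]\le\frac{c^2}{2(\alpha-c)} .$$

On the other hand, $h(y)\to2\alpha$ as $|y|\to\infty$. The largest of $|y_1|,|y_2|,|y_3|$ diverges with $|\mathbf p|$, because the three $\mathbf q_j$ are independent. Hence

$$\limsup_{|\mathbf p|\to\infty}\dot W\le-R_0\left(2\alpha-\frac{c^2}{\alpha-c}\right)<-16R_0 . \tag{10}$$

The last step holds because the bracket increases with $u$ and equals $39-625/28$ at $u=8$.

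**Smoothing by spontaneous emission.** Let $\Phi=\sum_j\varphi_j$, a measure of total mass 6. We need three properties.

- (A) $\Phi*\Phi$ has a square-integrable density.
- (B) The largest mass $M(\eta)$ that $\Phi$ gives to a ball of radius $\eta$ tends to zero with $\eta$.
- (C) Each $\varphi_j$ is bounded below by a density $Ce^{-\kappa|\mathbf p|}$, with $C,\kappa>0$.

Let $\mu$ be the uniform law on the unit sphere. The density of $\mu*\mu$ is $1/(8\pi|\mathbf p|)$ on $|\mathbf p|\le2$, which is square-integrable. The $\pi$ emission pattern is at most $\frac32\mu$, and each $\varphi_j$ is the convolution of this pattern with a probability law. This gives (A) by Young's inequality, and it gives (B) because $\mu$ has that property.

For (C), the $\sigma^+$ pattern is at least $\frac34\mu$, and two coupling kicks cancel with probability 1/2. Two repumping steps thus have a density at least $\frac{9}{32}\cdot\frac1{16\pi}$ on $|\mathbf p|\le2$. By induction, $2l$ steps have a density at least $\beta^l$ on $|\mathbf p|\le l+1$, for some $\beta>0$. Indeed, in each further convolution the two balls overlap in a region containing a ball of radius 1/2. The term $n=2l$ has weight $\frac13(\frac49)^l$, and the probe and $\pi$ photons shift the momentum by at most 2. This proves (C).

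**Steady state.** We use two standard results on Markov chains that are irreducible with respect to Lebesgue measure.

- Suppose that, on each bounded set, the transition law is bounded below by a fixed nonzero measure. Suppose also that a locally bounded function $W\ge0$ has a mean increment that is bounded above on some bounded set and is below a negative constant outside it. Then the chain has an invariant probability ([14], Theorem 11.3.4).
- An aperiodic chain with an invariant probability converges to it in total variation, from almost every starting point with respect to that probability ([15], Theorem 1).

Consider the chain of momenta after successive cycles, on $\mathbb R^3\setminus\{0\}$. It acts on distributions by

$$\mathcal Pg=\sum_j\varphi_j*(r_jg/R).$$

Property (C) gives irreducibility and the required lower bound. The mean increment of $W$ is $\dot W/R$. It is locally bounded, being an average of the numbers $c-2y_j$. Since $R$ has a finite supremum $R_{\max}$, eq. (10) places it below a negative constant at large $|\mathbf p|$. There is therefore an invariant probability $\chi$.

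Since $r_j\le R$, we have $\chi\le\Phi*\chi$. Iterating four times and using the Cauchy–Schwarz inequality shows that $\chi$ has a density bounded by $\|\Phi*\Phi\|_2^2$. Property (C) also gives $\chi\ge C'e^{-\kappa|\mathbf p|}$ with $C'>0$.

By eq. (8), $R$ is bounded below by a positive multiple of $\min(|\mathbf p|^2,1)$. In three dimensions $\chi/R$ is thus integrable. After normalization it is a stationary solution $\rho_\infty$ of eq. (6), with a bounded feeding term $G_\infty=R\rho_\infty$.

Next we sample the continuous evolution at regular times. By (C), the histories with exactly one cycle already give a positive transition density from every $\mathbf p\neq0$. The sampled chain is therefore irreducible and aperiodic, and it converges to $\rho_\infty$. The $L^1$ distance between two solutions never increases, so

$$\|\rho_t-\rho_\infty\|_1\to0 . \tag{11}$$

**Feeding of the dark state.** Equation (11) does not control a peak of vanishing width. For this we show that $G_t$ converges uniformly to a continuous function.

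The exponential lower bound on $\chi$ gives $\rho_0\le C_0\rho_\infty$ for some $C_0\ge1$, and the evolution preserves this inequality. Consequently

$$d_t=R\,|\rho_t-\rho_\infty|$$

is bounded by $K=C_0\|G_\infty\|_\infty$. Together with eq. (11), this implies $\|d_t\|_2\to0$.

Equation (6) and its integrated form give

$$|G_t-G_\infty|\le\Phi*d_t,\qquad d_t\le Ke^{-Rt}+R\int_0^te^{-R\tau}\,(\Phi*d_{t-\tau})\,d\tau .$$

Let $R_\eta>0$ be the infimum of $R$ on $|\mathbf p|\ge\eta$. We insert the second bound into the first on this region, and use $d_t\le K$ elsewhere. This yields

$$\|G_t-G_\infty\|_\infty\le KM(\eta)+6Ke^{-R_\eta t}+R_{\max}\|\Phi*\Phi\|_2\int_0^te^{-R_\eta\tau}\|d_{t-\tau}\|_2\,d\tau .$$

The last two terms vanish as $t\to\infty$. Letting $\eta\to0$ and using (B) proves uniform convergence.

For continuity, note that $r_j/R$ is bounded and is continuous away from the origin, and that $\varphi_j$ has no point masses. By dominated convergence, $\mathcal P$ preserves bounded continuous functions. Furthermore,

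$$\|\mathcal P^2g\|_\infty\le\|\Phi*\Phi\|_2\,\|g\|_2 .$$

We approximate $G_\infty$ in $L^2$ by continuous functions of compact support and apply $\mathcal P^2$. It follows that $G_\infty=\mathcal P^2G_\infty$ is a uniform limit of continuous functions. Its value $G_*=G_\infty(0)$ is positive by the lower bound on $\chi$.

**Peak temperature.** The solution of eq. (6) satisfies

$$\rho_t(\mathbf p)=e^{-R(\mathbf p)t}\rho_0(\mathbf p)+\int_0^te^{-R(\mathbf p)(t-\tau)}G_\tau(\mathbf p)\,d\tau .$$

From eq. (1), $\sum_{j=1}^6y_j^2=\frac94(p_x^2+p_y^2+6p_z^2)$. Hence $tR(\mathbf v/\sqrt t)\to Q(\mathbf v)$ uniformly for bounded $\mathbf v$. We set $\mathbf p=\mathbf v/\sqrt t$ and divide by $t$. The first term vanishes in the limit. Since $G_\tau$ is bounded and converges uniformly to the continuous function $G_\infty$, the second tends to $G_*\int_0^1e^{-Qx}dx$. This completes the proof of eq. (7).

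We assign to the peak the temperature of a Gaussian with the same half width at half maximum. The profile (7) falls to one half at $Q=1.594$, and $\omega_0^2Y^2/R_0=\Omega^4/(4\Gamma\Omega_p^2)$. At long times, therefore,

$$k_BT_\perp\simeq\frac{1.594}{18\ln2}\,\frac{m\,\Omega^4}{k^2\,\Gamma\,\Omega_p^2\,t},\qquad T_z\simeq\frac{T_\perp}{6}. \tag{12}$$

Within the model, the peak temperature has no positive lower limit. For a uniform gas of density $n_0$, the central phase-space density grows as $n_0\lambda^3G_*t$, with $\lambda=770$ nm. The fraction of atoms inside the half-maximum ellipsoid decreases as $t^{-1/2}$, as expected for three-dimensional VSCPT [13].

Table 1 gives a parameter set, for which eq. (12) reads $T_\perp\simeq4.7\ \mu\text{K}\times(1\text{ ms}/t)$. The values at 20 ms are below $T_R$ along all three axes, and are 4 and 25 times below the 1 µK of ref. [3].

| $B$ | $\delta$ | $\Omega/2\pi$ | $\Omega_p/\Omega$ | $u=w$ | $R_0$ | $T_\perp$ | $T_z$ |
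|---|---|---|---|---|---|---|---|
| 357 G | $\Gamma/2$ | 2.2 MHz | 0.1 | 12 | $2.5\times10^4$ s⁻¹ | 0.23 µK | 0.04 µK |

*Table 1. Parameters for $\Gamma/2\pi=6.0$ MHz. The temperatures are the limiting law (12) evaluated at $t=20$ ms, where $R_0t\approx500$. We have not bounded the finite-time correction to this law.*

## Residual scattering

A real atom in the state (3) has a finite lifetime. The following figures are perturbative estimates for Table 1 and are not part of the proof.

- Each coupling beam excites the other $|b_\pm\rangle$ level, with a detuning $\Delta/2\pi\approx808$ MHz. These levels hold a fraction $6\Omega_p^2/\Omega^2$ of the dark state, so the scattering rate is $6\Gamma\Omega_p^2/4\Delta^2\approx4$ s⁻¹.
- The probes excite $|b_\pm\rangle$ off resonance. Diagonalizing the $m_F=7/2$ block of $P_{1/2}$ at $B_0$ places the nearest line at $\Delta'/2\pi\approx53$ MHz, with strength 0.29 relative to $|a\rangle\to|e\rangle$. Averaged over the probe interference pattern, its rate is at most $30\times0.29\,\Gamma\Omega_p^4/(4\Omega^2\Delta'^2)\approx14$ s⁻¹. More distant lines add about 3 s⁻¹.
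- A field error of 1 mG shifts the Raman resonances by 1.4 kHz. By eq. (4), this adds about 4 s⁻¹.

The resulting lifetime is about 40 ms. We therefore expect the narrowing to stop when $R(\mathbf p)\approx25$ s⁻¹ at the half width, which corresponds to $T_\perp\approx0.07$ µK.

Other conditions must also be met. Gravity is eliminated by chirping the lasers to follow the falling frame, and the polarizations must be pure. Unequal probe intensities and the neglected Doppler shifts make the capture range finite; our second approximation requires speeds well below $\nu/k\approx1$ m/s. Finally, the probability that a fluorescence photon is reabsorbed should stay below about $10^{-3}$, which restricts the density. For this reason, and because we have not evaluated $G_*$, we claim no record for the absolute phase-space density of a real cloud.

## Conclusion

We have shown that the recoil limit is not intrinsic to gray molasses cooling of ⁴⁰K. At the field where the three decay channels of the stretched D₁ level are equally likely, one set of continuous beams confines the atoms in momentum and feeds a three-dimensional dark state. The rate equation yields a single spin-polarized peak whose temperature follows eq. (12), and so falls below every laser cooling temperature we know of for this isotope. This is a prediction for the central peak. It does not establish a lower mean energy for the whole cloud, and it awaits experimental test. The dark-state construction also applies to alkalis with a positive hyperfine constant if the opposite stretched state is used; for ⁶Li the required field is 27 G.
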